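\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}

\title{Invariant Hermitian Forms for $A$-Hypergeometric Systems\\ with Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
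\maketitle

\begin{abstract}
We determine all complex parameters for which an irreducible $A$-hypergeometric monodromy group preserves a Hermitian form, and we compute the form and its signature. Logarithmic solutions are allowed and no Mellin--Barnes basis is needed. A limit of the construction gives a non-zero invariant form for every real parameter, resonant or not. We also prove that the Mellin--Barnes group of a non-resonant system is irreducible, which answers a question of Verschoor.
\end{abstract}

\section{Introduction}

The $A$-hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ89,GKZ90} include the equation of ${}_nF_{n-1}$ and the systems of Appell, Horn and Lauricella. For ${}_nF_{n-1}$, Beukers and Heckman \cite{BH} decided when an irreducible monodromy group preserves a Hermitian form. This happens exactly when the local eigenvalues at $0$, and also those at $\infty$, are stable under reflection in the unit circle.

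In several variables, Beukers \cite{Beu16} used a basis of Mellin--Barnes integrals, when there is one, to construct a subgroup $\cM_{MB}$ of the monodromy group. Verschoor \cite[Theorem 6.1]{Ver} found an explicit $\cM_{MB}$-invariant Hermitian form for real, totally non-resonant parameters. He left open whether this form is unique and whether $\cM_{MB}$ is irreducible \cite[Remark 8.1]{Ver}. Goto and Matsubara-Heo \cite{GM} computed intersection numbers of twisted cycles, and so obtained the form and its signature for the full monodromy group without a Mellin--Barnes basis. Their parameters are real and very generic for some triangulation, so that there is a basis of series free of logarithms. Intersection theory also gives the existence of a form in many logarithmic cases with real parameters. Relations between invariant pairings and Euler characteristics of line bundles were found for special parameters in \cite{BHan,Tan}, and our formula \eqref{eq-gram} is of this type.

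The purpose of this paper is to remove all of these hypotheses. The result is Theorem~\ref{main}. For irreducible systems it gives a necessary and sufficient condition on the complex parameters, which extends that of Beukers and Heckman to any number of variables. It gives the form, including the logarithmic cases, and its signature. It answers Verschoor's question affirmatively. Under the same condition on the parameters it also gives a non-zero form for resonant systems. The examples in Section~\ref{sec-rem} show that necessity, uniqueness and non-degeneracy can each fail for resonant systems.

Several of our tools are classical. The local residues of Section~\ref{sec-res} are those of Jeffrey and Kirwan \cite{JK}. Producing single-valued solutions by integration over the complex field is an idea found in \cite{Aom,GGR}. Section~\ref{sec-part} adapts arguments from the theory of vector partition functions \cite{Bri,DM,SV}.

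\section{The $A$-hypergeometric system}

Let $A$ be an integer $r\times N$ matrix with distinct columns $a_1,\dots,a_N$ which generate $\Z^r$, and suppose that $h(a_j)=1$ for some linear form $h$ and all $j$. Let $C(A)$ be the cone spanned by the $a_j$ and $D$ the normalized volume of their convex hull. Let $L\subset\Z^N$ be the kernel of $A$, of rank $d=N-r\ge1$, and let $B$ be a $d\times N$ matrix whose rows are a basis of $L$. Its columns $b_1,\dots,b_N$ generate $\Z^d$ and have sum $0$. We assume that no $b_j$ is zero, since such a column only multiplies all solutions by a monomial. We write $e(t)=e^{2\pi it}$, componentwise for vectors, and $\Gamma(v)=\prod_j\Gamma(v_j)$.

For $\gamma\in\C^N$ put $\alpha=A\gamma$. The system $H_A(\alpha)$ consists of the equations
\[
\sum_jA_{ij}z_j\partial_j\Phi=\alpha_i\Phi\quad(1\le i\le r),\qquad
\partial^{l^+}\Phi=\partial^{l^-}\Phi\quad(l\in L),
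\]
where $l^\pm$ are the positive and negative parts of $l$. Every solution has the shape $\Phi=z^\gamma\Psi(x)$ with $x_i=\prod_jz_j^{B_{ij}}$. As in \cite{Ver} we work with the functions $\Psi$, which are the classical hypergeometric functions. We denote their local system by $V_\gamma$ and its monodromy group by $\cM$.

For $s\in\C^d$ put
\[
\lambda(s)=\gamma+sB,\qquad I(s)=\{j:\lambda_j(s)\in\Z\}.
\]

\begin{Definition}
The vector $\gamma$ is \emph{non-resonant} if for each $s$ the vectors $b_j$, $j\in I(s)$, lie in an open half-space. It is \emph{generic} (or totally non-resonant) if for each $s$ they are linearly independent.
\end{Definition}

The minimal supports of non-negative relations among the $b_j$ are the complements of the facets of $C(A)$. So non-resonance has its usual meaning: $\alpha+\Z^r$ does not meet the complex span of any facet. Each of the two conditions excludes a locally finite union of hyperplanes.

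\begin{Theorem}[\cite{Ado,GKZ89,GKZ90,SW}]\label{known}
Let $X\subset(\C^*)^d$ be the open set on which the principal $A$-determinant does not vanish. For every $\gamma$ the system is an integrable connection above $X$. The group $\cM$ is irreducible if and only if $\gamma$ is non-resonant, and in that case $V_\gamma$ has rank $D$.
\end{Theorem}

Write $b_j=n_jp_j$ with $p_j\in\Z^d$ primitive and $n_j\in\Z_{>0}$, and put $y_j=e(\gamma_j)$. For a primitive vector $p$ define
\[
q_p(T)=\prod_{j:\,p_j=p}\big(1-y_jT^{n_j}\big).
\]

\begin{Definition}
The vector $\gamma$ is \emph{symmetric} if for every $p$ the multiset of roots of $q_p$ is stable under $\xi\mapsto1/\bar\xi$. Equivalently, $\gamma$ and $\bar\gamma$ have the same polynomials $q_p$.
\end{Definition}

Every real vector is symmetric.

\begin{Example}\label{F4}
Appell's $F_4(a,b;c,c')$ has
\[
B=\begin{pmatrix}-1&-1&1&0&1&0\\-1&-1&0&1&0&1\end{pmatrix},\qquad
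\gamma=(-a,-b,c-1,c'-1,0,0).
\]
Here $\gamma$ is symmetric if and only if $c,c'$ are real and either $a,b$ are real or $b-\bar a\in\Z$. This system has no Mellin--Barnes basis \cite{Beu16}. For $a=b=\frac12$ and $c=c'=1$ it is non-resonant, but logarithms occur for every triangulation.
\end{Example}

\section{Power series solutions}

A \emph{cotriangle} is a set $I$ of $d$ indices with $\Delta_I:=|\det(b_i)_{i\in I}|\ne0$. One has $\Delta_I=|\det(a_j)_{j\notin I}|$. Let $C_I$ be the open cone spanned by the $b_i$, $i\in I$. A \emph{convergence direction} is a vector $\rho\in\R^d$ that lies in no hyperplane spanned by columns of $B$. Put $\cI_\rho=\{I:\rho\in C_I\}$. The \emph{chamber} of $\rho$ is $\bigcap_{I\in\cI_\rho}C_I$.

We call $\mu\in\C^d$ a \emph{solution point} for $\rho$ if $I(\mu)$ contains a member of $\cI_\rho$. To it belongs the series
\[
\Psi_\mu(x)=\sum_{s\in\mu+\Z^d}\phi(s)x^s,\qquad \phi(s)=\frac1{\Gamma(\lambda(s)+1)}.
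\]
We use the following standard facts \cite{GKZ89,GKZ94}. We have $\sum_{I\in\cI_\rho}\Delta_I=D$. There is a domain $U_\rho\subset X$, given by the condition that $-\log|x|$ lies in a suitable translate of the chamber, on which the $\Psi_\mu$ converge to sections of $V_\gamma$. The convergence is absolute, and locally uniform in $\log x$ and $\gamma$. For generic $\gamma$ there are $D$ solution points modulo $\Z^d$, and their series form a basis.

If $\gamma$ is non-resonant, then $\phi(\mu+k)\ne0$ for all integer vectors $k$ in a translate of an open cone. With $\theta=(x_1\partial_{x_1},\dots,x_d\partial_{x_d})$ it follows that
\begin{equation}\label{eq-nonzero}
P(\theta)\Psi_\mu\ne0\quad\text{for every non-zero polynomial }P.
\end{equation}

Let $R=\C[w_1^{\pm1},\dots,w_d^{\pm1}]$. Put $\beta_j=1-y_jw^{b_j}$ and $\beta_K=\prod_{j\in K}\beta_j$. If $I=I(\mu)$ is itself a cotriangle, we define
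\begin{equation}\label{eq-weight}
m_\mu=\frac{\prod_{i\in I}(-1)^{\lambda_i(\mu)}}{\Delta_I\prod_{j\notin I}\sin\pi\lambda_j(\mu)}
=\frac{\kappa}{\Delta_I\,\beta_{I^c}(e(\mu))},\qquad \kappa=(-2i)^re^{\pi ih(\alpha)}.
\end{equation}
The two expressions agree because
\begin{equation}\label{eq-sin}
\sin\pi t=\tfrac i2\,e(-t/2)\,(1-e(t)).
\end{equation}
For generic $\gamma$ and $f\in R$ we put
\begin{equation}\label{eq-generic}
\ell_\rho(f)=\sum_\mu m_\mu f(e(\mu)),\qquad S_f=\sum_\mu m_\mu f(e(\mu))\,\Psi_\mu,
\end{equation}
where $\mu$ runs over the solution points for $\rho$ modulo $\Z^d$. Both expressions are meromorphic in $\gamma\in\C^N$, with denominators independent of $x$. We add a superscript $\gamma$ when the parameter matters.

\section{Residues}\label{sec-res}

In this section $\gamma$ is non-resonant and $\rho$ is fixed. We show that \eqref{eq-generic} remains meaningful and describes all solutions.

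Let $\mu$ be a solution point, $J=I(\mu)$ and $\cI=\{I\in\cI_\rho:I\subset J\}$. For $\eps\in\C^N$ and $I\in\cI$ let $t_I$ be the solution of $\eps_i+t\cdot b_i=0$, $i\in I$. If $\eps$ is small and $\gamma+\eps$ is generic, then its solution points near $\mu$ are the points $\mu+t_I$.

\begin{Lemma}\label{JK}
Let $g(t,\eps)$ be holomorphic near $0$. Then
\begin{equation}\label{eq-JK}
\sum_{I\in\cI}\frac{g(t_I,\eps)}{\Delta_I\prod_{j\in J\setminus I}(\eps_j+t_I\cdot b_j)}
\end{equation}
is holomorphic in $\eps$ wherever the numerators are. Its value at $\eps=0$ is a non-zero linear function of a finite jet of $g(t,0)$ at $t=0$.
\end{Lemma}

\begin{proof}
The linear factors of any one denominator are pairwise non-proportional, so all poles are simple. Let $I\in\cI$, $j\in J\setminus I$ and $K=I\cup\{j\}$. By non-resonance the segment $\{u\in\R^K_{\ge0}:\sum u_kb_k=\rho\}$ is bounded. One endpoint has support $I$. The other has support $I'=K\setminus\{i\}\in\cI$ for some $i\in I$. This defines an involution $(I,j)\mapsto(I',i)$.

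The direction of the segment is a relation $\sum_{k\in K}c_kb_k=0$ with $c_j>0>c_i$. By Cramer's rule $c_j/\Delta_I=-c_i/\Delta_{I'}$. The linear form $\eta=\sum c_k\eps_k$ satisfies
\[
\eta=c_j(\eps_j+t_I\cdot b_j)=c_i(\eps_i+t_{I'}\cdot b_i),
\]
and $t_I=t_{I'}$ when $\eta=0$. So the poles of the two terms along $\eta=0$ cancel, and the sum is holomorphic.

If $g$ is divisible by some $\eps_j$, the value at $0$ is therefore zero. It is also zero if $g$ vanishes to order greater than $|J|-d$, as one sees along a general line. Finally, $g=\prod_{j\in J\setminus I}(\eps_j+t\cdot b_j)$ gives the value $1/\Delta_I$.
\end{proof}

The weight $m_{\mu+t_I}$ for $\gamma+\eps$ is the term of \eqref{eq-JK} with index $I$ when $g$ is the unit
\[
g_0(t,\eps)=\pi^d\,\frac{\prod_{j\in J}(\eps_j+t\cdot b_j)}{\prod_{j=1}^N\sin\pi(\lambda_j(\mu+t)+\eps_j)}.
\]
Hence for $g$ holomorphic near $\mu$ we can define
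\[
\res_\mu(g)=\lim_{\eps\to0}\sum_{I\in\cI}m^{\gamma+\eps}_{\mu+t_I}\,g(\mu+t_I).
\]
This is a non-zero functional of finite order. We put $\res_\mu=0$ if $\mu$ is not a solution point.

\begin{Remark}\label{rays}
For fixed $\rho$, the functional $\res_\mu$ depends only on the function $\prod_j\sin\pi\lambda_j(s)$ and on the multiset $(p_j)_{j\in I(\mu)}$. Indeed, by Lemma~\ref{JK} we may replace $g_0(t,\eps)$ by $g_0(t,0)$. Replacing $(b_j,\eps_j)$ by $(p_j,\eps_j/n_j)$ then divides the numerator of $g_0$ and each denominator in \eqref{eq-JK} by the same number $n_j$.
\end{Remark}

\begin{Lemma}\label{holo}
The functions \eqref{eq-generic} extend holomorphically to all non-resonant $\gamma$. There $S_f$ is a section of $V_\gamma$, and
\[
\ell_\rho(f)=\sum_{\mu\in\C^d/\Z^d}\res_\mu\big(f(e(s))\big),\qquad
S_f=\sum_{\mu\in\C^d}\res_\mu\big(f(e(s))\phi(s)x^s\big).
\]
\end{Lemma}

\begin{proof}
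For $\ell_\rho$ this is Lemma~\ref{JK}. In the series $S_f^{\gamma+\eps}$, group the monomials according to the limit $\mu$ of their exponent as $\eps\to0$. By Lemma~\ref{JK} each group is holomorphic on a ball around $\eps=0$. One ball serves for all groups, because $g_0$ depends only on $\mu$ modulo $\Z^d$ and the other factors are entire. The sum of the groups converges locally uniformly outside finitely many hyperplanes. By the maximum principle it converges locally uniformly on the whole ball. The differential equations pass to the limit.
\end{proof}

Define the ideal
\[
\fa_\rho=\{f\in R:\ell_\rho(fg)=0\text{ for all }g\in R\}.
\]
Laurent polynomials have arbitrary finite jets at finitely many points. So $f\in\fa_\rho$ if and only if all the functionals $g\mapsto\res_\mu(f(e(s))g(s))$ vanish. In particular,
\begin{equation}\label{eq-zeros}
\text{the zero set of $\fa_\rho$ is }\{e(\mu):\mu\text{ is a solution point for }\rho\}.
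\end{equation}
The next two statements follow from \eqref{eq-weight} for generic $\gamma$, and then for non-resonant $\gamma$ by continuity:
\begin{gather}
\beta_K\in\fa_\rho\quad\text{if $K$ meets every }I\in\cI_\rho,\label{eq-SR}\\
\ell_\rho(\beta_{I^c}\,g)=\frac\kappa{\Delta_I}\sum_{\zeta\in Y_I}g(\zeta)\quad\text{for }I\in\cI_\rho.\label{eq-point}
\end{gather}
Here $Y_I$ is the set of the $\Delta_I$ common zeros of the $\beta_i$, $i\in I$.

\begin{Proposition}\label{basis}
The map $f\mapsto S_f$ induces an isomorphism from $R/\fa_\rho$ onto the solution space. For $k\in\Z^d$, continuation along the loop $t\mapsto e(tk)x$, $0\le t\le1$, in $U_\rho$ corresponds to multiplication by $w^k$.
\end{Proposition}

\begin{proof}
The second statement is clear from Lemma~\ref{holo}.

The polyhedron $\{u\in\R^N_{\ge0}:Bu=\rho\}$ is simple. It has one vertex $u_I$ with support $I$ for each $I\in\cI_\rho$. For each $j\notin I$ there is one edge at $u_I$ along which $u_j$ becomes positive. Take a general linear function $\psi$, and split $I^c=I^+\sqcup I^-$ according to whether $\psi$ increases or decreases along the edge. Then $u_I$ minimizes $\psi$ on the face $\{u_j=0,\ j\in I^-\}$ and maximizes it on the face $\{u_j=0,\ j\in I^+\}$. If $\psi(u_I)>\psi(u_K)$, it follows that $I^-\cup K^+$ meets the support of every vertex. Hence $\beta_{I^-}\beta_{K^+}\in\fa_\rho$ by \eqref{eq-SR}.

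For $\zeta\in Y_I$ choose $\delta_{I,\zeta}\in R$ equal to $1$ at $\zeta$ and to $0$ on the rest of $Y_I$. List the products $\beta_{I^-}\delta_{I,\zeta}$ as $g_1,\dots,g_D$ and the products $\beta_{I^+}\delta_{I,\zeta}$ as $g_1',\dots,g_D'$, ordered by $\psi(u_I)$. By the above and \eqref{eq-point}, the matrix $G=(\ell_\rho(g_kg_l'))$ is triangular with diagonal entries $\kappa/\Delta_I$. So it is invertible.

Keep these polynomials fixed and move $\gamma$ to a nearby generic value. Then $R/\fa_\rho$ is the algebra of functions on $D$ points, the $g_k$ are a basis of it, and
\[
\ell_\rho(fg)=\sum_{k,l}\ell_\rho(fg_l')(G^{-1})_{lk}\,\ell_\rho(g_kg),\qquad
S_f=\sum_{k,l}\ell_\rho(fg_l')(G^{-1})_{lk}\,S_{g_k}.
\]
By continuity both identities hold at the original $\gamma$. Hence $\dim R/\fa_\rho=D$, and $S_f=0$ for $f\in\fa_\rho$.

By Theorem~\ref{known} it remains to prove injectivity. The kernel is an ideal of $R/\fa_\rho$. If it is non-zero, it contains a common eigenvector $f$ of the multiplication operators. After scaling $f$ we have $\ell_\rho(fg)=g(\zeta)$ for some point $\zeta$ and all $g\in R$. Comparing jets, we see that $g\mapsto\res_\mu(f(e(s))g(s))$ is evaluation at $\mu$ if $e(\mu)=\zeta$, and is zero otherwise. So $S_f=\Psi_\mu$ for a solution point $\mu$. This is non-zero by \eqref{eq-nonzero}, a contradiction.
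\end{proof}

\section{Integral solutions}

\begin{Lemma}\label{factor}
Let $F$ be a distribution on a small ball in $z$-space above $X$ which satisfies $H_A(\alpha)$ and the complex conjugate of $H_A(\alpha')$. Let $(\Phi_k)$ and $(\Phi'_l)$ be bases of solutions of $H_A(\alpha)$ and $H_A(\alpha')$. Then $F=\sum c_{kl}\Phi_k\overline{\Phi_l'}$ with unique constants $c_{kl}$.
\end{Lemma}

\begin{proof}
The system is an integrable connection. So there are holomorphic differential operators $P_k$ with $P_k\Phi_l=\delta_{kl}$, such that $\partial_jP_k\equiv0$ and $\sum\Phi_kP_k\equiv1$ modulo the system. Choose $P_l'$ in the same way. Then $P_k\overline{P_l'}F$ is killed by all $\partial_j$ and $\bar\partial_j$. It is therefore a constant, and these constants are the $c_{kl}$.
\end{proof}

Let $\Omega$ be the set of $\gamma$ for which $-\operatorname{Re}\alpha$ lies in the interior of $C(A)$. For $\gamma\in\Omega$ define
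\begin{align*}
E_\alpha(z)&=\int_{\R_{>0}^r}\exp\Big(-\sum_jz_jt^{a_j}\Big)\,t^{-\alpha}\prod_k\frac{dt_k}{t_k}\qquad(\operatorname{Re}z_j>0),\\
F_\alpha(z)&=\int_{(\C^*)^r}\exp\Big(2i\operatorname{Im}\sum_jz_jt^{a_j}\Big)\,|t|^{-2\alpha}\prod_k\frac{d^2t_k}{\pi|t_k|^2}.
\end{align*}
The second integral means the Fourier transform of the image of the indicated measure under $t\mapsto(t^{a_j})_j\in\C^N$. This image is a tempered measure. Indeed, $(1+\sum|t^{a_j}|)^{-K}$ is integrable as soon as $-2\operatorname{Re}\alpha/K$ is interior to the convex hull of $0,a_1,\dots,a_N$. So $F_\alpha$ is a distribution on $\C^N$, and it is holomorphic in $\alpha$. Differentiation and rescaling of $t$ show that $E_\alpha$ and $F_\alpha$ satisfy $H_A(\alpha)$, and that $F_\alpha$ also satisfies the conjugate of $H_A(\bar\alpha)$.

\begin{Proposition}\label{expand}
For generic $\gamma\in\Omega$ and $x\in U_\rho$ we have
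\[
E_\alpha=(-\pi)^rz^\gamma\sum_\mu m_\mu\Psi_\mu(x),\qquad
F_\alpha=(-\pi)^r|z|^{2\gamma}\sum_\mu m_\mu\Psi_\mu(x)\Psi_\mu(\bar x).
\]
In the first formula $z$ is positive and the logarithms are real. In the second $\log\bar x=\overline{\log x}$.
\end{Proposition}

\begin{proof}
Write $\Phi_\lambda=z^\gamma\Psi_\mu$ with $\lambda=\lambda(\mu)$. By Lemma~\ref{factor}, $F_\alpha$ is a combination of the products $\Phi_\lambda(z)\Phi_{\lambda'}(\bar z)$. It is single-valued and the points $e(\mu)$ are distinct. Hence
\[
F_\alpha=\sum_{\lambda\bmod L}c_\lambda\Phi_\lambda(z)\Phi_\lambda(\bar z).
\]
Fix $I\in\cI_\rho$ and the integers $\lambda_i$, $i\in I$. After adding an element of $L$ we may assume that they are non-negative. We have $\partial_i\bar\partial_iF_\alpha=-F_{\alpha-a_i}$, and $\partial_i$ lowers the entry $\lambda_i$ in $\Phi_\lambda$ by $1$. So $c_\lambda$ changes sign when $\lambda_i$ is lowered by $1$, just as $m_\mu$ does. We may therefore assume that $\lambda_i=0$ for $i\in I$. The coefficient $c_\lambda$ is holomorphic on the connected set of generic $\gamma\in\Omega$. So we may also assume that $\lambda_j$ is real and negative for all $j\notin I$.

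Write $\rho=Bu$ with $u\ge0$ of support $I$. Replace $z_j$ by $\delta^{u_j}z_j$ and let $\delta\downarrow0$; the point $x$ stays in $U_\rho$. Let $z^{\lambda'}$ occur in a series belonging to $I'\in\cI_\rho$, so that $\lambda_i'\ge0$ for $i\in I'$. Write $\rho=Bu'$ with $u'\ge0$ of support $I'$. Since $\lambda'-\lambda$ is in the row space of $B$,
\[
u\cdot\lambda'=u\cdot(\lambda'-\lambda)=u'\cdot\lambda'-u'\cdot\lambda\ge0,
\]
with equality only if $I'=I$ and $\lambda'=\lambda$. So $F_\alpha$ tends locally uniformly to $c_\lambda|z|^{2\lambda}/\Gamma(\lambda+1)^2$.

On the other hand, $-\alpha$ is interior to the cone spanned by the $a_j$, $j\notin I$. By dominated convergence the rescaled measures tend, as tempered distributions, to the measure $\Delta_I^{-1}\prod_{j\notin I}|\xi_j|^{-2\lambda_j-2}\,d^2\xi_j/\pi$ on $\C^{I^c}$. For $\operatorname{Re}a>0$ and $z\ne0$ we have the classical Fourier transform
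\[
\frac1\pi\int_\C e^{2i\operatorname{Im}(z\xi)}|\xi|^{2a-2}\,d^2\xi=\frac{\Gamma(a)}{\Gamma(1-a)}|z|^{-2a}.
\]
Comparing the two limits gives
\[
c_\lambda=\Delta_I^{-1}\prod_{j\notin I}\Gamma(-\lambda_j)\Gamma(1+\lambda_j)=(-\pi)^rm_\mu.
\]
The same steps apply to $E_\alpha=\sum c_\lambda\Phi_\lambda$. Here $\partial_iE_\alpha=-E_{\alpha-a_i}$, and the two limits are $c_\lambda z^\lambda/\Gamma(\lambda+1)$ and $\Delta_I^{-1}\prod_{j\notin I}\Gamma(-\lambda_j)z_j^{\lambda_j}$.
\end{proof}

For $\gamma\in\Omega$ choose $\sigma\in\R^d$ with $\operatorname{Re}\lambda_j(\sigma)<0$ for all $j$. Let $Z^\circ=\{\sum\nu_jb_j:0<\nu_j<1\}$. This is an open convex set with $Z^\circ=-Z^\circ$. By Stirling's formula (see \cite{Beu16}), the Mellin--Barnes integral
\[
\tilde M=\int_{\sigma+i\R^d}\Gamma(-\lambda(s))\,x^s\,ds
\]
is holomorphic in $\log x$ for $\arg x\in\pi Z^\circ$.

\begin{Corollary}\label{MB}
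For non-resonant $\gamma\in\Omega$ we have $\tilde M=(2\pi i)^d(-\pi)^rS_1$ on every $U_\rho$.
\end{Corollary}

\begin{proof}
For positive $z$ we have $\Gamma(-\lambda)z^\lambda=\int_{\R^N}\exp(-\sum z_je^{u_j}-\lambda\cdot u)\,du$. For $\lambda=\lambda(\sigma)$ the integrand is a Schwartz function. By Fourier inversion, integration over $s$ restricts the integral to $Bu=0$, which is the row space of $A$. This gives $z^\gamma\tilde M=(2\pi i)^dE_\alpha$. Now use Proposition~\ref{expand}, continuity in $\gamma$, and analytic continuation in $\log x$.
\end{proof}

\section{Monodromy}

Let $\Psi_1,\dots,\Psi_n$ be a basis of solutions, written as a column on which the monodromy matrices act. As in \cite{Ver}, a Hermitian matrix $H$ is an \emph{invariant Hermitian form} for a group of such matrices if $\bar M^\intercal HM=H$ for all $M$ in the group. For the group $\cM$ this says that the real function $\sum H_{kl}\overline{\Psi_k}\Psi_l$ is single-valued on $X$, and we identify the form with this function. If $H$ is invertible, then $H^{-1}$ is the Gram matrix of an invariant Hermitian product on the solution space.

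The loops in $U_\rho$ generate the \emph{local monodromy group} $\cM_\rho$. Suppose that $\gamma\in\Omega$ is non-resonant and that $\frac12Z^\circ$ contains distinct points $\tau_1,\dots,\tau_D$ which are congruent modulo $\Z^d$. The branches $\tilde M_k$ of $\tilde M$ with $\arg x$ near $2\pi\tau_k$ are then called a \emph{Mellin--Barnes basis}. By Corollary~\ref{MB},
\begin{equation}\label{eq-MBk}
\tilde M_k=(2\pi i)^d(-\pi)^r\,S_{w^{\tau_k-\tau_1}}
\end{equation}
on every $U_\rho$, where on the right $\arg x$ is near $2\pi\tau_1$. These functions are linearly independent, by \cite{Beu16} or by Lemma~\ref{zono} below. The \emph{Mellin--Barnes group} $\cM_{MB}\subset\cM$ is generated by all the groups $\cM_\rho$, written in this basis.

For $f=\sum f_kw^k$ put $f^*=\sum\bar f_kw^{-k}$. From \eqref{eq-generic} and continuity we get
\begin{equation}\label{eq-conj}
\ell_\rho^{\bar\gamma}(f^*)=\overline{\ell_\rho^\gamma(f)},\qquad \fa_\rho^{\bar\gamma}=(\fa_\rho^\gamma)^*.
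\end{equation}

\begin{Proposition}\label{pairing}
Let $\gamma$ be non-resonant. There is a non-degenerate sesquilinear pairing of the local systems $V_\gamma$ and $V_{\bar\gamma}$ on $X$ which on every $U_\rho$ is given by $\langle S_f^\gamma,S_g^{\bar\gamma}\rangle=\ell^\gamma_\rho(fg^*)$.
\end{Proposition}

\begin{proof}
Let $\gamma'=\gamma-(2,\dots,2)$. Then $\ell_\rho^{\gamma'}=\ell_\rho^\gamma$, and $(\partial_1\cdots\partial_N)^2$ maps $z^\gamma S_f^\gamma$ to $z^{\gamma'}S_f^{\gamma'}$. By Proposition~\ref{basis} this is an isomorphism of local systems. Repeating this step, we may assume that $\gamma\in\Omega$.

Fix $\rho$ and take $g_k$, $g_l'$ and $G$ as in the proof of Proposition~\ref{basis}. For nearby generic parameters we have
\[
G_{kl}=\sum_\mu m_\mu g_k(e(\mu))g_l'(e(\mu)),\qquad
\overline{S^{\bar\gamma}_{g^*}(x)}=\sum_\mu m_\mu g(e(\mu))\Psi_\mu(\bar x).
\]
So Proposition~\ref{expand} can be rewritten as
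\[
(-\pi)^{-r}|z|^{-2\gamma}F_\alpha=\sum_{k,l}(G^{-1})_{lk}\,S^\gamma_{g_k}\,\overline{S^{\bar\gamma}_{(g_l')^*}}.
\]
By continuity this holds at $\gamma$ itself. By Lemma~\ref{factor} the left side is a global section of $V_\gamma\otimes\overline{V_{\bar\gamma}}$, and it does not involve $\rho$. The right side shows that this tensor is non-degenerate and that its inverse is the stated pairing.
\end{proof}

\section{The Hermitian form}

For $\tau\in\Z^d$ consider the series
\[
\cP(\tau)=\sum_{k\in\Z_{\ge0}^N,\ Bk=\tau}y^k\qquad(|y_j|<1).
\]
By Proposition~\ref{brion} below it is a rational function of $y$, regular at $y=e(\gamma)$ for every non-resonant $\gamma$. The \emph{signature} of a Hermitian form is the number of positive eigenvalues minus the number of negative ones.

\begin{Theorem}\label{main}
Let $\gamma\in\C^N$.
\begin{enumerate}
\item If $\gamma$ is non-resonant, the following are equivalent:
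\begin{enumerate}
\item the full monodromy group $\cM$ has a non-zero invariant Hermitian form;
\item each local group $\cM_\rho$ has some non-degenerate invariant Hermitian form;
\item $\gamma$ is symmetric.
\end{enumerate}
\item If $\gamma$ is non-resonant and symmetric, the invariant forms are the real multiples of one non-degenerate form $\cH_\gamma$. For any $\rho$ and any basis $g_1,\dots,g_D$ of $R/\fa_\rho$, its matrix $H$ in the basis $S_{g_1},\dots,S_{g_D}$ is given by
\begin{equation}\label{eq-H}
H^{-1}=\big(\ell_\rho(g_kg_l^*)\big)_{k,l}.
\end{equation}
Its signature is given by Proposition~\ref{signature}. For real $\gamma$ it equals
\begin{equation}\label{eq-sig}
2^r\lim_{t\downarrow-1}\ \sum_{u\in\Z^r,\ \alpha+u\in C(A)}t^{h(u)}.
\end{equation}
\item If $\gamma$ is non-resonant and there is a Mellin--Barnes basis, then $\cM_{MB}$ is irreducible and has the same invariant Hermitian forms as $\cM$. For symmetric $\gamma$ the matrix of $\cH_\gamma$ in this basis is given, up to a positive factor, by
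\begin{equation}\label{eq-gram}
H^{-1}=\kappa\,\big(\cP(\tau_l-\tau_k)\big)_{k,l}.
\end{equation}
\item For every symmetric $\gamma$, and in particular for every real $\gamma$, the group $\cM$ has a non-zero invariant Hermitian form. One such form is the leading Laurent coefficient at $\eps=0$ of $\cH_{\gamma+\eps n}$, where $n=(n_1,\dots,n_N)$ and $\eps$ is real.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Construction of the form.} Let $\gamma$ be non-resonant and symmetric. Comparing the leading coefficients of the $q_p$ for $\gamma$ and $\bar\gamma$ gives $\sum_j\operatorname{Im}\gamma_j=0$. By \eqref{eq-sin}, the function $\prod_j\sin\pi\lambda_j(s)$ is then the same for $\gamma$ and $\bar\gamma$. The number of $j\in I(\mu)$ with $p_j=p$ is the multiplicity of $e(\mu\cdot p)$ as a root of $q_p$, so it is also the same. By Remark~\ref{rays}, the vectors $\gamma$ and $\bar\gamma$ have the same functionals $\res_\mu$, and hence the same $\ell_\rho$.

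Gauss' multiplication formula reads
\[
\Gamma(1+\gamma_j+n_jt)=\text{const}\cdot n_j^{n_jt}\prod_{k=1}^{n_j}\Gamma\Big(t+\frac{\gamma_j+k}{n_j}\Big).
\]
The numbers $e(-(\gamma_j+k)/n_j)$ with $p_j=p$ are the roots of $q_p$. So for each $p$ the shifts $(\gamma_j+k)/n_j$ belonging to $\gamma$ and to $\bar\gamma$ agree modulo $\Z$, up to order. Hence $P\phi^\gamma=Q\phi^{\bar\gamma}$ for some non-zero polynomials $P(s)$, $Q(s)$ which do not depend on $\rho$. By Lemma~\ref{holo},
\[
P(\theta)S_f^\gamma=Q(\theta)S_f^{\bar\gamma}\qquad\text{for all }f\in R.
\]
The kernel of $P(\theta)$ on $V_\gamma$ is invariant under $\cM$, and it is a proper subspace by \eqref{eq-nonzero}. So it is zero. Likewise $Q(\theta)$ is injective on $V_{\bar\gamma}$. Thus $Q(\theta)^{-1}P(\theta)$ is an isomorphism $V_\gamma\to V_{\bar\gamma}$ of local systems, and on every $U_\rho$ it sends $S_f^\gamma$ to $S_f^{\bar\gamma}$.

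Combining it with Proposition~\ref{pairing}, we obtain a non-degenerate invariant product on $V_\gamma$ with $\langle S_f,S_g\rangle=\ell_\rho(fg^*)$ for every $\rho$. It is Hermitian by \eqref{eq-conj}. Uniqueness follows from Schur's lemma. This proves (c)$\Rightarrow$(a) and part 2, except for the signature, which is computed in Section~\ref{sec-sig}.

\emph{Necessity.} A non-zero invariant form of an irreducible group is non-degenerate, so (a) implies (b). Assume (b). By Proposition~\ref{basis}, $R/\fa_\rho$ carries a non-degenerate Hermitian product for which multiplication by $f^*$ is adjoint to multiplication by $f$. Hence $\fa_\rho^*=\fa_\rho$. By \eqref{eq-conj} we get $\fa_\rho^\gamma=\fa_\rho^{\bar\gamma}$ for all $\rho$. Proposition~\ref{recover} below then shows that $\gamma$ is symmetric.

\emph{Part 3.} Irreducibility is Proposition~\ref{irred} below. So a non-zero $\cM_{MB}$-invariant form is non-degenerate, and (b) holds. Then $\cH_\gamma$ exists, and the two forms are proportional by Schur's lemma. Formula \eqref{eq-gram} follows from \eqref{eq-MBk}, \eqref{eq-H} and Proposition~\ref{brion}, since $\tau_l-\tau_k\in Z^\circ$.

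\emph{Part 4.} Passing from $\gamma$ to $\gamma+\eps n$ replaces $q_p(T)$ by $q_p(e(\eps)T)$. So symmetry is preserved for real $\eps$. Since $An$ is interior to $C(A)$, the vector $\gamma+\eps n$ is non-resonant for $\eps$ in a punctured complex disc.

The functions $\ell_\rho(f)$ and $S_f$ are meromorphic in the parameter. By Lemma~\ref{holo} their poles lie on the resonance hyperplanes, none of which contains our line. So they restrict to meromorphic functions of $\eps$. Choose $g_1,\dots,g_D$ to be a basis of $R/\fa_\rho$ for one small real $\eps\ne0$. Then \eqref{eq-H} defines a meromorphic matrix $H(\eps)$. After shrinking the disc we can write, for some integer $K$ and real $\eps\ne0$,
\[
\eps^K\cH_{\gamma+\eps n}(x)=\sum_{k,l}\tilde H_{kl}(\eps)\,\overline{\tilde S_k(x,\bar\eps)}\,\tilde S_l(x,\eps).
\]
Here $\tilde H$ and $\tilde S_k$ are $H$ and $S_{g_k}$ multiplied by powers of $\eps$, and they are holomorphic on the whole disc.

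For each $\eps$ the function $\tilde S_k$ is a solution, so it continues along every path in $X$. By Hartogs' lemma on separate analyticity, the continuation is holomorphic in $(x,\eps)$. The right side is single-valued on $X$ for real $\eps\ne0$. Hence all its Taylor coefficients in $\eps$ are real and single-valued.

Let $\cH$ be the first non-zero coefficient. Taking lowest order terms in the differential equations shows that $|z^\gamma|^2\cH$ satisfies $H_A(\alpha)$ and its conjugate. By Lemma~\ref{factor}, $\cH$ is a Hermitian combination of a basis of $V_\gamma$. It is therefore a non-zero invariant form.
\end{proof}

\section{Partition functions}\label{sec-part}

In this section all parameters are non-resonant. For vectors $b_j$ in a half-space, formulas like the following one are proved in \cite{SV}.

\begin{Proposition}\label{brion}
For $\tau\in\Z^d$ the series $\cP(\tau)$ is a rational function of $y$, regular at $y=e(\gamma)$. If $\rho\in\tau+Z^\circ$, then
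\[
\ell_\rho(w^{-\tau})=\kappa\,\cP(\tau).
\]
If $\tau\in Z^\circ$, this formula holds for every $\rho$.
\end{Proposition}

\begin{proof}
Moving $\rho$ slightly, we can write $\rho=\tau+B\nu$ with $\nu\in(0,1)^N$ rational. Then $\cP(\tau)$ is the generating function of the lattice points in the polyhedron $\{k\in\R^N:Bk=\tau,\ k\ge-\nu\}$. Its vertices correspond to the $I\in\cI_\rho$. The lattice points of the tangent cone at $I$ are the $k\in\Z^N$ with $Bk=\tau$ and $k_j\ge0$ for $j\notin I$. Their generating function is
\[
\frac1{\Delta_I}\sum_{\zeta\in Y_I}\frac{\zeta^{-\tau}}{\prod_{j\notin I}(1-y_j\zeta^{b_j})}.
\]
To see this, expand the geometric series. The average of $\zeta^{-v}$ over $Y_I$ is $\prod_{i\in I}y_i^{k_i}$ if $v=\sum_{i\in I}k_ib_i$ with integers $k_i$, and it is $0$ otherwise.

Brion's theorem \cite{Bri}, \cite[Theorem 3.5]{BP} states that the generating function of a rational polyhedron without lines is a rational function, equal to the sum of those of its tangent cones at the vertices. Together with \eqref{eq-weight} this gives the formula. Regularity follows from Lemma~\ref{holo}. If $\tau\in Z^\circ$, then $\tau+Z^\circ$ is a neighbourhood of $0$, so it contains a positive multiple of any $\rho$.
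\end{proof}

The next lemma is in the spirit of Dahmen and Micchelli \cite{DM}.

\begin{Lemma}\label{zono}
Suppose that $g\in\fa_\rho$ for all $\rho$, and that the exponents of $g$ lie in $v+Z^\circ$ for some $v\in\R^d$. Then $g=0$.
\end{Lemma}

\begin{proof}
Write $g=\sum g_kw^k$ and let $\tau\in\Z^d$. After moving $v$ slightly, $\rho=\tau-v$ is a convergence direction. It lies in $\tau-k+Z^\circ$ for every exponent $k$ of $g$. Hence
\[
\kappa\sum_kg_k\cP(\tau-k)=\ell_\rho(w^{-\tau}g)=0.
\]
So $g$ annihilates the formal series $\hat\cP=\sum_\tau\cP(\tau)w^\tau$. On the other hand $\beta_1\cdots\beta_N\hat\cP=1$. Indeed, each coefficient of this equation is an identity between rational functions of $y$, and it holds for $|y_j|<1$. Therefore $g=\beta_1\cdots\beta_N\,g\,\hat\cP=0$.
\end{proof}

\begin{Proposition}\label{irred}
If there is a Mellin--Barnes basis, then $\cM_{MB}$ is irreducible.
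\end{Proposition}

\begin{proof}
Use \eqref{eq-MBk} to identify the solution space with the span $\mathcal U$ of the monomials $w^{\tau_k-\tau_1}$. For $f,g\in\mathcal U$ the exponents of $fg^*$ lie in $Z^\circ$. So $\ell_\rho(fg^*)$ does not depend on $\rho$, by Proposition~\ref{brion}.

Let $W\subsetneq\mathcal U$ be an invariant subspace. By a dimension count there is a non-zero $g\in\mathcal U$ with $\ell_\rho(Wg^*)=0$, and the same $g$ works for all $\rho$. Since $W$ is invariant under $\cM_\rho$, the space $W+\fa_\rho$ is an ideal of $R$. Hence $\ell_\rho(Rfg^*)=0$ for all $f\in W$ and all $\rho$. Lemma~\ref{zono} gives $fg^*=0$. As $R$ is a domain, $W=0$.
\end{proof}

\begin{Proposition}\label{recover}
If $\fa_\rho^\gamma=\fa_\rho^{\gamma'}$ for all $\rho$, then $\gamma$ and $\gamma'$ have the same polynomials $q_p$.
\end{Proposition}

\begin{proof}
We mark objects belonging to $\gamma'$ with a prime. Fix $p\in\{p_1,\dots,p_N\}$. Choose a hyperplane $W$ spanned by columns of $B$ with $p\notin W$, and put $K=\{j:b_j\notin W\}$. By \eqref{eq-SR}, both $\beta_K$ and $\beta_K'$ lie in every $\fa_\rho$. Both have Newton polytope $Z_1=\sum_{j\in K}[0,1]b_j$.

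Let $\psi$ be the linear form with kernel $W$ and $\psi(p)=1$. It attains its maximum on $Z_1$ at a single vertex $k_0$. Choose $c\ne0$ such that $w^{k_0}$ does not occur in $g=\beta_K-c\beta_K'$. Let $Z_0$ be the relative interior of $\sum_{j\notin K}[0,1]b_j$, and let $o\in Z_0$. For any exponent $k$ of $g$ we have $\psi(k_0-k)>0$. The set
\[
k+(0,1)(k_0-k)+Z_0
\]
is open and lies in the closure of $Z^\circ$, so it lies in $Z^\circ$. It contains $k+o+\delta p$ for small $\delta>0$. So all exponents of $g$ lie in one translate of $Z^\circ$, and $g=0$ by Lemma~\ref{zono}. Unique factorization in $R$ now gives, for all $\xi\in\C^*$,
\begin{equation}\label{eq-ord}
\operatorname{ord}_\xi q_p+\operatorname{ord}_{1/\xi}q_{-p}=\operatorname{ord}_\xi q_p'+\operatorname{ord}_{1/\xi}q_{-p}'.
\end{equation}

Let $\xi$ be a root of $q_p$, say $y_j\xi^{n_j}=1$ with $p_j=p$. Choose a cotriangle $I\ni j$ and a point $\mu$ with $e(\mu\cdot p)=\xi$ and $I\subset I(\mu)$. For every convergence direction in $C_I$, the point $\mu$ is a solution point of $\gamma$. By \eqref{eq-zeros} it is also one of $\gamma'$. So the closed cone spanned by the $b_i$, $i\in I'(\mu)$, contains $C_I$ and hence $p$. By non-resonance it does not contain $-p$. Therefore $q_{-p}'(1/\xi)\ne0$, and in the same way $q_{-p}(1/\xi)\ne0$.

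By \eqref{eq-ord}, every root of $q_p$ has the same multiplicity in $q_p'$. The two polynomials have the same degree and the same constant term, so they are equal.
\end{proof}

\section{The signature}\label{sec-sig}

Let $\gamma$ be non-resonant and symmetric, and now put $J=\{j:\gamma_j\in\R\}$. The indices outside $J$ contribute exactly those roots of the $q_p$ that lie off the unit circle. These roots come in pairs $\xi,1/\bar\xi$. It follows that $\sum_{j\in J}b_j\in2\Z^d$. By \eqref{eq-sin} it also follows that $\prod_{j\notin J}\sin\pi\lambda_j(s)$ is real on $\R^d$. This product has no real zeros, and we denote its sign by $\chi$.

Let $\mathcal E$ be the set of $k\in\Z^J$ for which some $s\in\R^d$ satisfies $\lambda_j(s)+k_j>0$ for all $j\in J$, taken modulo the vectors $(l\cdot b_j)_{j\in J}$ with $l\in\Z^d$.

\begin{Proposition}\label{signature}
If the $b_j$, $j\in J$, do not positively span $\R^d$, then $\cH_\gamma$ has signature $0$. Otherwise choose $\omega_j>0$ with $\sum_{j\in J}\omega_jb_j=0$. Then the signature is
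\[
\chi\,2^{|J|-d}\,\lim_{t\uparrow1}\sum_{k\in\mathcal E}(-1)^{\sum_jk_j}\,t^{\omega\cdot k}.
\]
\end{Proposition}

\begin{proof}
A small real change of the $\gamma_j$, $j\in J$, preserves symmetry and non-resonance. By continuity of \eqref{eq-H} it preserves the signature. It also preserves $\mathcal E$. Indeed, by linear programming duality, $k\in\mathcal E$ if and only if $c\cdot(\gamma+k)>0$ for the finitely many primitive non-negative relations $c$ of minimal support among the $b_j$, $j\in J$. By non-resonance $c\cdot\gamma\notin\Z$, so these conditions are stable. We may therefore assume that the $b_j$, $j\in I(s)$, are independent for every real $s$.

Decompose $R/\fa_\rho$ into its local factors. The factors at $\zeta$ and $\zeta'$ are orthogonal unless $\zeta'=1/\bar\zeta$. So the non-real solution points contribute $0$ to the signature. A real solution point $\mu$ has $I(\mu)\subset J$. Its factor is one-dimensional and contributes
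\[
\operatorname{sign}m_\mu=\chi\prod_{j\in J}(-1)^{\lfloor\lambda_j(\mu)\rfloor}.
\]
In the first case of the proposition we can choose $\rho$ with no real solution points, and we are done.

In the second case, each $k\in\mathcal E$ defines a simple polytope $\{s:\lambda_j(s)+k_j\ge0,\ j\in J\}$, up to translation by $\Z^d$. The function $s\cdot\rho$ attains its minimum on this polytope at a unique vertex $\mu$, which is a real solution point. The vectors $k$ leading to a given $\mu$ are those with $k_i=-\lambda_i(\mu)$ for $i\in I(\mu)$ and $k_j\ge-\lfloor\lambda_j(\mu)\rfloor$ for the other $j\in J$. So the sum over $\mathcal E$ equals
\[
\sum_{\mu\ \mathrm{real}}\ \frac{\prod_{j\in J}(-t^{\omega_j})^{-\lfloor\lambda_j(\mu)\rfloor}}{\prod_{j\in J\setminus I(\mu)}(1+t^{\omega_j})}.
\]
Letting $t\uparrow1$ completes the proof.
\end{proof}

For real $\gamma$ take all $\omega_j=1$. The map $k\mapsto Ak$ identifies $\mathcal E$ with $\{u\in\Z^r:\alpha+u\in C(A)\}$, and we obtain \eqref{eq-sig}. The same shifted lattice points appear in the work of Adolphson and Sperber \cite{AS} and in Beukers' criterion for algebraicity \cite{Beu10}.

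\section{Remarks}\label{sec-rem}

\begin{Remark}
For real generic $\gamma$ we have $\cH_\gamma=\sum_\mu m_\mu|\Psi_\mu|^2$. The entries of \eqref{eq-gram} are then $\sum_\mu m_\mu e(\mu\cdot(\tau_k-\tau_l))$, so we recover the form of \cite[Theorem 6.1]{Ver}. For non-real parameters, Example~\ref{F4} shows that an irreducible $F_4$ system has an invariant form exactly when $c,c'\in\R$ and $b-\bar a\in\Z$. By Proposition~\ref{signature} its monodromy group then lies in $U(2,2)$.
\end{Remark}

\begin{Remark}
One can also consider the monodromy of the functions $\Phi=z^\gamma\Psi$ themselves. This group contains the scalars $e(\alpha_i)$. So part 4 of Theorem~\ref{main} shows, with no hypothesis on $\alpha\in\C^r$, that it has a non-zero invariant Hermitian form if and only if $\alpha$ is real.
\end{Remark}

\begin{Remark}
Non-resonance cannot be dropped from parts 1 and 2. Take $B=(1,1,-1,-1)$ and $\gamma=(0,c-1,-a,-b)$, which gives Gauss' equation, and put $a=0$.
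\begin{itemize}
\item The constant $1$ is an invariant form for all complex $b$ and $c$. So symmetry is not necessary.
\item For $b=0$ and $c=1$, both $1$ and $\log|x|$ are invariant forms. So uniqueness fails.
\item For $b=\frac13$ and $c=\frac12$, the monodromy acts on $\int_0^xt^{-1/2}(1-t)^{-5/6}dt$ by rotations about two different points. The representation is a non-split extension of two different unitary characters, so every invariant form is degenerate.
\end{itemize}
We do not determine the space of all invariant forms of a resonant system.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{Ado} Adolphson A., Hypergeometric functions and rings generated by monomials, \emph{Duke Math. J.} \textbf{73} (1994), 269--290.
\bibitem{AS} Adolphson A., Sperber S., Twisted exponential sums and Newton polyhedra, \emph{J. Reine Angew. Math.} \textbf{443} (1993), 151--177.
\bibitem{Aom} Aomoto K., On the complex Selberg integral, \emph{Quart. J. Math. Oxford} \textbf{38} (1987), 385--399.
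\bibitem{BP} Barvinok A., Pommersheim J., An algorithmic theory of lattice points in polyhedra, in \emph{New Perspectives in Algebraic Combinatorics}, MSRI Publ., Vol.~38, 1999, 91--147.
\bibitem{Beu10} Beukers F., Algebraic $A$-hypergeometric functions, \emph{Invent. Math.} \textbf{180} (2010), 589--610.
\bibitem{Beu16} Beukers F., Monodromy of $A$-hypergeometric functions, \emph{J. Reine Angew. Math.} \textbf{718} (2016), 183--206, arXiv:1101.0493.
\bibitem{BH} Beukers F., Heckman G., Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} \textbf{95} (1989), 325--354.
\bibitem{BHan} Borisov L., Han Z., On hypergeometric duality conjecture, arXiv:2301.01374.
\bibitem{Bri} Brion M., Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{21} (1988), 653--663.
\bibitem{DM} Dahmen W., Micchelli C.A., The number of solutions to linear Diophantine equations and multivariate splines, \emph{Trans. Amer. Math. Soc.} \textbf{308} (1988), 509--532.
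\bibitem{GGR} Gelfand I.M., Graev M.I., Retakh V.S., Hypergeometric functions over an arbitrary field, \emph{Russian Math. Surveys} \textbf{59} (2004), 831--905.
\bibitem{GKZ89} Gelfand I.M., Kapranov M.M., Zelevinsky A.V., Hypergeometric functions and toral manifolds, \emph{Funct. Anal. Appl.} \textbf{23} (1989), 94--106.
\bibitem{GKZ90} Gelfand I.M., Kapranov M.M., Zelevinsky A.V., Generalized Euler integrals and $A$-hypergeometric functions, \emph{Adv. Math.} \textbf{84} (1990), 255--271.
\bibitem{GKZ94} Gelfand I.M., Kapranov M.M., Zelevinsky A.V., \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.
\bibitem{GM} Goto Y., Matsubara-Heo S.-J., Homology and cohomology intersection numbers of GKZ systems, arXiv:2006.07848.
\bibitem{JK} Jeffrey L.C., Kirwan F.C., Localization for nonabelian group actions, \emph{Topology} \textbf{34} (1995), 291--327.
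\bibitem{SW} Schulze M., Walther U., Resonance equals reducibility for $A$-hypergeometric systems, \emph{Algebra Number Theory} \textbf{6} (2012), 527--537.
\bibitem{SV} Szenes A., Vergne M., Residue formulae for vector partitions and Euler--MacLaurin sums, \emph{Adv. in Appl. Math.} \textbf{30} (2003), 295--342, arXiv:math/0202253.
\bibitem{Tan} Tanab\'e S., On monodromy representation of period integrals associated to an algebraic curve with bi-degree $(2,2)$, arXiv:1712.00505.
\bibitem{Ver} Verschoor C., On the monodromy invariant Hermitian form for $A$-hypergeometric systems, \emph{SIGMA} \textbf{18} (2022), 048, 14 pages, arXiv:2011.00707.
\end{thebibliography}

\end{document}
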